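\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\pr{\noindent\emph{Proof} : }
\newcommand\num[1]{\medskip\noindent #1\kern8pt}
\newcommand\Td{\operatorname{Todd}}
\newcommand\Tr{\operatorname{Tr}}

\title{Antisymplectic involutions and Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J50}

\begin{document}

\begin{abstract}
Let $F$ be the fixed locus of an antisymplectic involution on an irreducible
holomorphic symplectic manifold whose dimension is a multiple of $4$. Beauville
proved that $\hat A(F)=1$. We obtain this without the holomorphic Lefschetz
theorem and without Chern roots, by comparing the involution with the exchange
of factors on $F\times F$.
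\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma$ be an antisymplectic involution of an irreducible holomorphic
symplectic manifold $X$, with $4\mid\dim(X)$, and let $F$ be its fixed locus.
Beauville \cite{B} proved that $\hat A(F)=1$ by applying the Atiyah--Singer
holomorphic Lefschetz theorem \cite{AS} and transforming the resulting integral
by means of Chern roots. The point of this note is that \emph{both steps can be
replaced by an elementary comparison of two polynomials}. We attach one
polynomial to $\sigma$ and one to the exchange of factors on $F\times F$. Their
constant terms are $1$ and $\hat A(F)$. By Serre duality their difference $R$
satisfies $R(k+1)=-R(k)$, so it is zero.

The proof occupies \S 1. It quotes no fixed point formula, whether analytic or
algebraic \cite{BFQ}, and uses the Riemann--Roch theorem only to read
$\hat A(F)$ as $\chi(\frac12K_F)$. What we need in place of the Lefschetz theorem
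is proved in full in Lemma~2. A reader who prefers to grant that theorem will
find the computation reduced to one line in 1.5. In \S 2 we check the result on
a fourfold.

The preliminaries 1.1--1.3 follow \cite{B}, and the two devices used afterwards
are known. Nori \cite{N} observed that the exchange of factors on the square of
a variety encodes the Riemann--Roch theorem. R\"ossler \cite{R}, whose method is
the closest to ours, proves a fixed point formula for involutions by blowing up
and passing to the quotient, and applies it to this exchange; Lemma~2 is a
numerical version of his argument. What we add is the comparison with $\sigma$
at the exponent $\frac12$.

\section{The $\hat A$-genus of the fixed locus}

\noindent 1.1\kern8pt
Let $X$ be a simply connected compact K\"ahler manifold of dimension $2n>0$,
such that the algebra $H^0(X,\Omega^*_X)$ is generated by a symplectic form
$\varphi$. Let $\sigma$ be an involution of $X$ with $\sigma^*\varphi=-\varphi$.
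Its fixed locus $F$ need not be connected.

\begin{lemma}
The manifold $X$ is projective. The locus $F$ is smooth of pure dimension $n$,
and its conormal bundle is isomorphic to $T_F$.
\end{lemma}

\pr Since $\sigma^*=-1$ on $H^{2,0}\oplus H^{0,2}$, the invariant subspace of
$H^2(X,\R)$ lies in $H^{1,1}$. It is defined over $\Q$ and meets the open
K\"ahler cone (take $\kappa+\sigma^*\kappa$, with $\kappa$ K\"ahler). So there is
a rational K\"ahler class, and Kodaira's embedding theorem applies.

As for any involution, $F$ is smooth and $T_X|_F=T_F\oplus N$, with $\sigma$
acting by $+1$ on $T_F$ and by $-1$ on the normal bundle $N$. The relation
$\sigma^*\varphi=-\varphi$ makes $\varphi$ vanish on each summand, so $\varphi$
puts them in duality.\qed

\num{1.2}
Let $\tau$ be an involution of a projective manifold $Z$. By a
\emph{$\tau$-bundle} we mean a line bundle $L$ on $Z$ together with an
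involution lifting $\tau$. We put
\[
\Lambda(L)=\sum_i(-1)^i\Tr\bigl(\tau\,|\,H^i(Z,L)\bigr).
\]
By Hodge symmetry $H^*(X,\O_X)$ has the basis
$1,\bar\varphi,\ldots,\bar\varphi^n$, in even degrees. Hence for the involution
$\sigma$ we have
\begin{equation}\label{one}
\Lambda(\O_X)=1-1+\cdots+(-1)^n=1\qquad\text{if $n$ is even.}
\end{equation}

\num{1.3}
We use the existence of Hilbert polynomials in the following form, due to
Snapper (\cite{K}, Ch.~I, \S 1): \emph{if $\mathcal G$ is a coherent sheaf and
$A,B$ are line bundles on a projective scheme, then
$\chi(\mathcal G\otimes A^j\otimes B^k)$ is a polynomial function of
$(j,k)\in\Z^2$, with rational coefficients.} Its proof is an induction on the
dimension of the support of $\mathcal G$.

Write $K$ for the canonical bundle of $F$. One has
$\hat A(F)=\int_F e^{-c_1(F)/2}\,\Td(F)$ (\cite{H}, \S 1). By Riemann--Roch this
means that
\begin{equation}\label{half}
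\hat A(F)\ \text{ is the value at $j=\tfrac12$ of the polynomial }\
j\mapsto\chi(F,K^j).
\end{equation}

\num{1.4}
We now attach a polynomial to an involution.

\begin{lemma}
Let $\tau$ be an involution of a projective manifold $Z$, with nowhere dense
fixed locus $W$ and normal bundle $N=N_{W/Z}$. Let $L$ be a $\tau$-bundle such
that $\tau$ acts trivially on $L|_W$. There is a polynomial $Q\in\Q[x,y]$ such
that, for all integers $j$ and $k\geq0$,
\[
Q(j,0)=\Lambda(L^j)\qquad\text{and}\qquad
Q(j,k)+Q(j,k+1)=\chi(W,L^j\otimes S^kN^*).
\]
\end{lemma}

\pr Let $b:Z'\to Z$ be the blow-up of $W$, and $E$ the exceptional divisor.
Since $\tau$ acts by $-1$ on $N$, it lifts to an involution of $Z'$ with fixed
locus $E$, acting by $-1$ on $\O(-E)|_E=\O_E(1)$. Let $M$ be $\O(-E)$ with its
natural action \emph{multiplied by $-1$}, and let $A=b^*L$. Then $\tau$ acts
trivially on $A|_E$ and $M|_E$. We put
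\[
Q(j,k)=\Lambda(A^j\otimes M^k).
\]

Let $p:Z'\to Y=Z'/\tau$ be the quotient map; it is finite, and $Y$ is
projective. Over each orbit, fixed or not, $A$ and $M$ have a nowhere zero
invariant section. Extending it and averaging, we get an invariant generator
near the orbit. Thus $A$ and $M$ are, as $\tau$-bundles, the pull-backs of line
bundles $A_0$ and $M_0$ on $Y$. If $\O^\pm$ are the two eigensheaves of
$p_*\O_{Z'}$, the projection formula gives
\[
Q(j,k)=\chi(\O^+\otimes A_0^j\otimes M_0^k)-\chi(\O^-\otimes A_0^j\otimes M_0^k),
\]
which is a polynomial by 1.3.

The first formula of the lemma follows from $Rb_*\O_{Z'}=\O_Z$. For the second,
consider the exact sequence
\[
0\to A^j\otimes M^{k+1}\to A^j\otimes M^k\to (A^j\otimes M^k)|_E\to0 .
\]
The injection anticommutes with $\tau$, the surjection commutes with $\tau$, and
$\tau$ acts trivially on the last term. Taking traces in cohomology, we find
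$Q(j,k)+Q(j,k+1)=\chi(E,A^j\otimes\O_E(k))$. We conclude because
$Rb_*\O_E(k)=S^kN^*$ for $k\geq0$.\qed

\begin{theorem}[Beauville]
Let $F$ be the fixed locus of an antisymplectic involution $\sigma$ of an
irreducible holomorphic symplectic manifold $X$. If $\dim(X)$ is a multiple of
$4$, then $\hat A(F)=1$.
\end{theorem}

\pr Here $n=\dim(F)$ is even. Apply Lemma~2 to $\sigma$ and $L=\O_X$. By Lemma~1
and \eqref{one}, we get a polynomial $P$ in one variable with
\[
P(0)=1,\qquad P(k)+P(k+1)=\chi(F,S^kT_F)\quad(k\geq0).
\]

Now apply Lemma~2 to the exchange of factors on $F\times F$ and to
$L=K\boxtimes K$. The fixed locus is the diagonal, with conormal bundle
$\Omega^1_F$; on it $L$ restricts to $K^2$, with trivial action. By the
K\"unneth formula, the cohomology of $L^j$ is the tensor square of $H^*(F,K^j)$,
and the involution is $u\otimes v\mapsto(-1)^{\deg u\,\deg v}\,v\otimes u$. In a
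homogeneous basis only the tensors $u\otimes u$ contribute to $\Lambda(L^j)$,
each by $(-1)^{\deg u}$. So we get a polynomial $Q$ with
\[
Q(j,0)=\chi(F,K^j),\qquad
Q(j,k)+Q(j,k+1)=\chi(F,K^{2j}\otimes S^k\Omega^1_F)\quad(k\geq0).
\]
For fixed $k$ these are identities between polynomials in $j$ (1.3), so we may
put $j=\frac12$. By \eqref{half} and Serre duality in even dimension, this gives
\[
Q(\tfrac12,0)=\hat A(F),\qquad
Q(\tfrac12,k)+Q(\tfrac12,k+1)=\chi(F,K\otimes S^k\Omega^1_F)=\chi(F,S^kT_F).
\]

The polynomial $R(k)=P(k)-Q(\frac12,k)$ therefore satisfies $R(k+1)=-R(k)$ for
all $k\geq0$. It is bounded on these integers, hence constant, hence zero. At
$k=0$ this says $\hat A(F)=1$.\qed

\num{1.5}
The comparison with $F\times F$ is useful even if one grants the holomorphic
Lefschetz theorem. In the situation of Lemma~2 that theorem reads
$\Lambda(L)=\chi\bigl(W,L|_W/\lambda(N^*)\bigr)$, where
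$\lambda(V)=\sum_i[\wedge^iV]$ is a unit in the rational Grothendieck ring of
$W$. Since $\lambda(\Omega^1_F)=K\cdot\lambda(T_F)$, we obtain
\[
1=\chi\bigl(F,1/\lambda(T_F)\bigr)=\chi\bigl(F,K/\lambda(\Omega^1_F)\bigr)
=\hat A(F).
\]
The first equality is the formula for $\sigma$. The last one is the formula for
the exchange of factors and $K^j\boxtimes K^j$, evaluated at $j=\frac12$.

\section{An example in dimension four}

\noindent 2.1\kern8pt
For a surface $F$ we have $\chi(K^j)=\chi(\O_F)+\frac12j(j-1)K_F^2$, hence
$\hat A(F)=\chi(\O_F)-\frac18K_F^2$. So for a fourfold $X$ the theorem says
$K_F^2=8\chi(\O_F)-8$. This is the relation used in \cite{B}, \S 2, to list the
invariants of $F$ when $b_2(X)=23$.

\num{2.2}
Take for $X$ the Hilbert square of a double plane branched along a smooth sextic
$\Gamma$, with the induced involution. Then $F=\P^2\sqcup\Gamma^{(2)}$
(\cite{B}, 3.1). On the first component $\chi(S^kT_{\P^2})=(k+1)^3$, and the
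unique polynomial $q$ with $q(k)+q(k+1)=(k+1)^3$ is
\[
q(k)=\tfrac18(4k^3+6k^2-1).
\]
Its constant term is $-\frac18=\hat A(\P^2)$, as the proof predicts. The surface
$\Gamma^{(2)}$ has $\chi(\O)=36$ and $K^2=279$, so its $\hat A$-genus is
$\frac98$, and the two contributions add up to $1$.

\end{document}
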